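\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{\textsc{Theorem}}[section]
\newtheorem{cor}[thm]{\textsc{Corollary}}
\newtheorem{lem}[thm]{\textsc{Lemma}}
\newtheorem{prop}[thm]{\textsc{Proposition}}
\newtheorem{question}[thm]{\textsc{Question}}
\theoremstyle{definition}
\newtheorem{example}[thm]{\textsc{Example}}
\newtheorem*{defn}{\textsc{Definition}}

\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ind}{Ind}
\newcommand{\h}{\mathcal H}
\newcommand{\D}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cC}{\mathcal C}
\newcommand{\R}{\mathbb R}
\newcommand{\GC}{G_{\mathbb C,\lambda}}
\newcommand{\eps}{\varepsilon}

\title{\textsc{Spectra of Beurling-Fourier Algebras\\ Inside and Outside the Complexification}}
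\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Giselsson and Turowska proved that a character of a Beurling-Fourier algebra $A(G,\omega)$ comes from the complexification of $G$ under two hypotheses, one on the weight and one on the character. They asked whether the conclusion holds for all groups and weights. We remove both hypotheses for second countable nilpotent groups, and more generally for iterated central extensions of compact groups. For general groups the answer is negative. On the $ax+b$ group, and on every connected Lie group of exponential growth, there is a weight whose spectrum contains a Hilbert cube of characters outside the complexification. We also show that neither hypothesis can be omitted separately from their theorem.
\end{abstract}

\noindent{\it Mathematics Subject Classification:} 43A30, 46J15, 22D25, 22E25.

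\section{\textsc{Introduction}}

Let $G$ be a locally compact group with left regular representation $\lambda$. The coefficients of $\lambda$ form Eymard's Fourier algebra $A(G)$, whose dual is the group von Neumann algebra $VN(G)$ and whose Gelfand spectrum is $G$ \cite{Ey}. For abelian $G$ we have $A(G)\simeq L^1(\hat G)$. A weight on $\hat G$ then produces a smaller algebra, whose characters are evaluations at complex points; see \cite{SZ} for a recent account.

Weighted versions of $A(G)$ for general groups, the Beurling-Fourier algebras, were developed in \cite{LS,LST,ORS,GLLST,GT}. In the setting of \cite{GT}, such an algebra $A(G,\omega)$ is given by an injective $\omega\in VN(G)$ with dense range which satisfies $\omega\otimes\omega=\Gamma(\omega)\Omega$, where $\Gamma$ is the comultiplication and $\Omega$ is a contraction. Its characters are the non-zero solutions $\sigma\in VN(G)$ of $\sigma\otimes\sigma=\Gamma(\sigma)\Omega$.

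The spectrum was located inside a complexification of $G$ by Ludwig, Spronk and Turowska for compact groups \cite{LST}, and by Ghandehari, Lee, Ludwig, Spronk and Turowska for particular Lie groups and weights \cite{GLLST}. The work closest to ours is that of Giselsson and Turowska \cite{GT}. Adapting a construction of McKennon, they define a complexification $\GC$ for every $G$. Their main theorem says that $\sigma\omega^{-1}$ has a closure in $\GC$ provided that
\begin{equation}\label{hyp}
\sigma^*(L^2(G))\cap\omega^*(L^2(G))\neq\{0\}\qquad\text{and}\qquad\ker\Omega^*=\{0\}.
\end{equation}
They obtain the inclusion
\begin{equation}\label{incl}
\spec A(G,\omega)\subset\GC\,\omega
\end{equation}
for all weights on [SIN]-groups and for weights extended from abelian or compact subgroups, among other cases. They conjecture that every character is again a weight inverse, and ask whether \eqref{incl} always holds \cite[Question 5.1]{GT}. Later Lee and Lee \cite{LL} interpreted characters as point evaluations, in particular on nilpotent Lie groups and on the $ax+b$ group, for weights extended from abelian subgroups. As far as we know, the case of arbitrary weights was open even for the Heisenberg group.

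We prove two results. The first, Theorem~\ref{nil}, gives the full conclusion of the main theorem of \cite{GT}, with neither hypothesis in \eqref{hyp}, for every second countable group which is compact modulo a finite term of its upper central series. This covers all weights on all nilpotent Lie groups.

The second, Theorem~\ref{counter}, disproves the conjecture and answers the question negatively. Suppose that $G$ contains the $ax+b$ group as a closed subgroup, or is a connected Lie group of exponential growth. Then there is an $\omega$ with $\ker\Omega^*=\{0\}$ whose spectrum contains a Hilbert cube of characters $\sigma$ for which $\sigma\omega^{-1}$ is not closable. Such a spectrum embeds in no finite-dimensional manifold, so replacing $\GC$ by a complex Lie group would not repair \eqref{incl}. Together the two theorems determine the exponential solvable Lie groups, and the connected reductive ones, for which \eqref{incl} holds for all weights (Corollary~\ref{lie}).

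For the first theorem we extend $\sigma\omega^{-1}$ to arbitrary unitary representations by allowing denominators. We then argue as in Tannaka duality, using the familiar fact that opposite central characters cancel in a tensor product. For the second we build a graded algebra whose homogeneous elements are approximate eigenvectors of a sparse sequence of translations. The eigenvalues determine the degree, so every bounded character of the grading semigroup gives a character of the algebra.

Section 2 fixes notation and recalls the results of \cite{GT} that we need. Sections 3 and 4 contain the two theorems. In Section 5 we show that the second hypothesis in \eqref{hyp} cannot be omitted on its own either, and state what remains open.

\section{\textsc{Beurling-Fourier Algebras and Complex Points}}

\subsection{\textsc{Weight Inverses and Characters}}

Write $\h=L^2(G)$ and let $(WF)(s,t)=F(ts,t)$ on $\h\otimes\h$. The comultiplication is $\Gamma(a)=W^*(1\otimes a)W$, so that $\Gamma(\lambda(s))=\lambda(s)\otimes\lambda(s)$. The antipode is $S(a)=Ja^*J$, where $J$ is complex conjugation. It is the transposition with respect to the bilinear form $[f,g]=\int fg$. We write $\odot$ for algebraic tensor products and $\D(\cdot)$ for domains.

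\begin{defn}
A \emph{weight inverse} is an element $\omega\in VN(G)$ with $\ker\omega=\ker\omega^*=\{0\}$ such that $\omega\otimes\omega=\Gamma(\omega)\Omega$ for a contraction $\Omega\in VN(G\times G)$.
\end{defn}

The Beurling-Fourier algebra is $A(G,\omega)=\omega A(G)$, with pointwise multiplication and the norm $\|\omega u\|=\|u\|_{A(G)}$. Its dual is identified with $VN(G)$, and by \cite[Section 4.1]{GT}
$$\spec A(G,\omega)=\{\sigma\in VN(G)\mid \sigma\ne0,\ \sigma\otimes\sigma=\Gamma(\sigma)\Omega\}$$
with the weak$^*$ topology. For such $\sigma$ let $T_\sigma$ be the operator $\omega\xi\mapsto\sigma\xi$ with domain $\omega(\h)$. The complexification $\GC$ consists of the non-zero closed densely defined operators $T$ affiliated with $VN(G)$ such that $\Gamma(T)=T\otimes T$.

\begin{thm}[{\cite[Theorem 4.5]{GT}}]\label{GT}
Let $\sigma\in\spec A(G,\omega)$ and assume \eqref{hyp}. Then $\sigma$ is a weight inverse, $S(\sigma)\sigma=S(\omega)\omega$, and $T_\sigma$ is closable with closure in $\GC$.
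\end{thm}

\subsection{\textsc{Complex Points}}

A \emph{complex point} of $G$ is a pair $\gamma=(s,\alpha)$, where $s\in G$ and $\alpha:\R\to G$ is a continuous homomorphism. For a unitary representation $\tau$, let $A_\tau$ be the positive injective selfadjoint operator with $A_\tau^{it}=\tau(\alpha(t))$, and put $\tau(\gamma)=\tau(s)A_\tau$. This construction commutes with direct integrals and tensor products. In this notation, \cite[Propositions 3.2 and 3.3]{GT} say that
\begin{equation}\label{points}
\GC=\{\lambda(\gamma)\mid\gamma\text{ is a complex point of }G\}.
\end{equation}
Since $J$ commutes with $\lambda(G)$, we have $JA_\lambda J=A_\lambda^{-1}$, and hence
\begin{equation}\label{adjoint}
T^*=JT^{-1}J,\qquad T\in\GC.
\end{equation}

We need two further facts. First, a non-zero vector $y\otimes u$ lies in the domain of $\tau(\gamma)\otimes\tau'(\gamma)$ only if $y\in\D(\tau(\gamma))$ and $u\in\D(\tau'(\gamma))$; this follows from the spectral theorem and Tonelli's theorem. Second, complex points of a quotient $G/N$ lift to $G$, because one-parameter subgroups lift along quotient maps of locally compact groups \cite[Section 4.15]{MZ}.

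\section{\textsc{Groups with a Central Series}}

In this section $G$ is second countable, $\omega$ is a weight inverse and $\sigma\in\spec A(G,\omega)$. Representations are unitary and strongly continuous, and act on separable Hilbert spaces. Representations of quotients of $G$ are regarded as representations of $G$.

\subsection{\textsc{Systems of Pairs}}

A multiple $\rho$ of $\lambda$ extends to a normal representation of $VN(G)$, again denoted by $\rho$. By Fell's absorption principle this applies to $\tau\otimes\lambda$ for every $\tau$. If $\rho$ and $\rho'$ are multiples of $\lambda$, and $\Omega'$ is the image of $\Omega$ on $\h_\rho\otimes\h_{\rho'}$, then
\begin{equation}\label{mult}
\rho(a)\otimes\rho'(a)=(\rho\otimes\rho')(a)\,\Omega'\qquad\text{for }a=\omega\text{ and for }a=\sigma.
\end{equation}

Fix $\xi_0\in\h$ with $\sigma\xi_0\neq0$, and put $x=\omega\xi_0$ and $x'=\sigma\xi_0$. For a representation $\tau$, let $\cP(\tau)$ be the set of pairs $(y,y')\in\h_\tau\times\h_\tau$ such that
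\begin{equation}\label{pair}
y\otimes x^{\otimes n}=\rho(\omega)\zeta,\qquad y'\otimes x'^{\otimes n}=\rho(\sigma)\zeta
\end{equation}
for some $n\geq1$ and some $\zeta\in\h_\rho$, where $\rho=\tau\otimes\lambda^{\otimes n}$.

\begin{defn}
A \emph{system} $\cQ$ assigns to each representation $\tau$ a subset $\cQ(\tau)$ of $\h_\tau\times\h_\tau$, so that the following hold whenever $(y,y')\in\cQ(\tau)$.
\begin{enumerate}
\item[(S1)] If $B:\h_\tau\to\h_{\tau'}$ is a bounded intertwiner, then $(By,By')\in\cQ(\tau')$.
\item[(S2)] If $\tau=\int^\oplus\tau_t\,d\mu(t)$, then $(y_t,y'_t)\in\cQ(\tau_t)$ for almost all $t$.
\item[(S3)] If $(u,u')\in\cP(\tau')$, then $(y\otimes u,y'\otimes u')\in\cQ(\tau\otimes\tau')$.
\item[(S4)] If $\tau$ is the trivial representation on $\mathbb C$, then $y=y'$.
\end{enumerate}
\end{defn}

\begin{lem}\label{P}
$\cP$ is a system, and $(\omega\xi,\sigma\xi)\in\cP(\lambda)$ for all $\xi\in\h$.
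\end{lem}

\begin{proof}
An intertwiner between multiples of $\lambda$ also intertwines their extensions to $VN(G)$. Applied to $B\otimes1$, this gives (S1). Fell's unitary for $\int^\oplus\tau_t$ is the direct integral of those for the $\tau_t$. Hence $\rho(a)=\int^\oplus(\tau_t\otimes\lambda^{\otimes n})(a)$ for $a\in VN(G)$, which gives (S2). Both (S3) and the last assertion follow from \eqref{mult}, after permuting tensor factors.

By \eqref{mult} there is $\zeta_n$ with
\begin{equation}\label{zetan}
x^{\otimes n}=\lambda^{\otimes n}(\omega)\zeta_n,\qquad x'^{\otimes n}=\lambda^{\otimes n}(\sigma)\zeta_n.
\end{equation}
If scalars $y,y'$ satisfy \eqref{pair}, then $\zeta=y\zeta_n$, because $\omega$ is injective. So $y'x'^{\otimes n}=yx'^{\otimes n}$, and (S4) follows.
\end{proof}

A second system will control the adjoint of $T_\sigma$. The identity \eqref{module} below is a form of the calculation in \cite[Lemma 4.1 and Proposition 4.2]{GT}.

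\begin{lem}\label{Pdual}
Assume that $S(\sigma)\sigma=S(\omega)\omega$. Then there is a system $\cP'$ such that $(y,y')\in\cP'(\lambda)$ whenever $S(\omega)y=S(\sigma)y'$.
\end{lem}

\begin{proof}
Let $\rho,\rho'$ be multiples of $\lambda$ and let $\zeta\in\h_{\rho'}$. We claim that $\rho(S(\omega))y=\rho(S(\sigma))y'$ implies
\begin{equation}\label{module}
(\rho\otimes\rho')(S(\omega))\,(y\otimes\rho'(\omega)\zeta)=(\rho\otimes\rho')(S(\sigma))\,(y'\otimes\rho'(\sigma)\zeta).
\end{equation}
Taking components, we may assume that $\rho=\rho'=\lambda$. The functions $\theta(s,t)=f(s)g(s^{-1}t)$ with $f,g\in\h$ are total in $\h\otimes\h$, and $(\Gamma(\omega)\theta)(s,t)=(\omega f)(s)g(s^{-1}t)$. Substituting $t=sr$ and using $W(\omega\otimes\omega)=(1\otimes\omega)W\Omega$, we get
\begin{align*}
[\Gamma(S(\omega))(y\otimes\omega\zeta),\theta]&=\iint y(s)g(r)(\omega\zeta)(sr)(\omega f)(s)\,dr\,ds\\
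&=[g\otimes y,W(\omega\zeta\otimes\omega f)]=[g\otimes S(\omega)y,W\Omega(\zeta\otimes f)].
\end{align*}
The same formula holds for $\sigma$ and $y'$, which proves \eqref{module}.

Let $\cP'(\tau)$ consist of the pairs $(y,y')$ such that
$$\rho(S(\omega))(y\otimes x^{\otimes n})=\rho(S(\sigma))(y'\otimes x'^{\otimes n})$$
for some $n\geq1$, where $\rho=\tau\otimes\lambda^{\otimes n}$. Then (S1) and (S2) hold as in Lemma~\ref{P}, while (S3) and the assertion about $\cP'(\lambda)$ follow from \eqref{module}. For scalars $y,y'$, the hypothesis and \eqref{zetan} turn the defining equation into $(y-y')\lambda^{\otimes n}(S(\omega)\omega)\zeta_n=0$. Since $S(\omega)\omega$ is injective and $\zeta_n\ne0$, this gives (S4).
\end{proof}

\subsection{\textsc{Induction Along the Series}}

From now on we assume that $G$ has closed normal subgroups
\begin{equation}\label{series}
\begin{gathered}
\{e\}=N_0\subset N_1\subset\dots\subset N_\ell,\quad\text{with $G/N_\ell$ compact}\\
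\text{and $Z_i=N_i/N_{i-1}$ central in $G/N_{i-1}$ for $1\le i\le\ell$.}
\end{gathered}
\end{equation}
Nilpotent groups are those for which one can take $N_\ell=G$. For $\chi\in\hat Z_i$, a representation \emph{of type $\chi$} is a representation of $G/N_{i-1}$ in which $Z_i$ acts by the character $\chi$. Let $\cP_1(\tau)$ be the set of first entries of pairs in $\cP(\tau)$.

\begin{lem}\label{total}
The set $\cP_1(\lambda_{G/N_i})$ is total for $0\le i\le\ell$. For $i\geq1$ and every $\chi\in\hat Z_i$, there is a representation $\tau$ of type $\chi$ such that $\cP_1(\tau)$ contains a non-zero vector.
\end{lem}

\begin{proof}
For $i=0$ use Lemma~\ref{P}. Suppose that $\cP_1(\lambda_{G/N_{i-1}})$ is total. Induction in stages gives
\begin{equation}\label{decomp}
\lambda_{G/N_{i-1}}\simeq\int^\oplus_{\hat Z_i}\lambda_\chi\,d\chi,\qquad\lambda_\chi=\Ind_{Z_i}^{G/N_{i-1}}\chi.
\end{equation}
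A countable total subset of a direct integral is total in almost every fibre. By (S2), $\cP_1(\lambda_\chi)$ is therefore total for all $\chi$ in a conull set $C$. Since $C\cdot C=\hat Z_i$, the second assertion follows from (S3).

Choose $\chi$ with $\chi,\bar\chi\in C$. By (S3), $\cP_1(\lambda_\chi\otimes\lambda_{\bar\chi})$ is total. The representation $\lambda_\chi\otimes\lambda_{\bar\chi}\simeq\Ind(\chi\otimes\lambda_{\bar\chi}|_{Z_i})$ is a multiple of $\lambda_{G/N_i}$, so (S1) completes the induction.
\end{proof}

\begin{prop}\label{gamma}
There is a complex point $\gamma$ of $G$ such that, for every system $\cQ$, every representation $\tau$ and every $(y,y')\in\cQ(\tau)$,
\begin{equation}\label{graph}
y\in\D(\tau(\gamma))\qquad\text{and}\qquad y'=\tau(\gamma)y.
\end{equation}
\end{prop}

\begin{proof}
We show by downward induction on $i$ that some $\gamma$ works for all systems and all representations of $G/N_i$.

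Let $\pi$ be an irreducible representation of the compact group $K=G/N_\ell$, and let $B$ be the invariant bilinear pairing of $\pi$ with $\bar\pi$. By (S3), (S1) and (S4),
$$B(y,u)=B(y',u')\qquad\text{for }(y,y')\in\cQ(\pi),\ (u,u')\in\cP(\bar\pi).$$
By Lemma~\ref{total} and (S1), there are pairs $(y_k,y_k')\in\cP(\pi)$ and $(u_k,u_k')\in\cP(\bar\pi)$ whose first entries form bases. The matrix $(B(y_k',u_l'))=(B(y_k,u_l))$ is invertible, so the second entries form bases too. Thus there is a unique invertible operator $T_\pi$ with $y'=T_\pi y$ for all $(y,y')\in\cQ(\pi)$ and all systems $\cQ$. The family $T=(T_\pi)$ is a closed operator affiliated with $VN(K)$. By (S1), $y'=\tau(T)y$ for pairs in any representation $\tau$ of $K$. Applying this to tensor products of pairs in $\cP$ gives $\Gamma(T)=T\otimes T$. By \eqref{points}, $T$ comes from a complex point of $K$, which we lift to $G$.

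Suppose now that $\gamma=(s,\alpha)$ works for $G/N_i$, where $i\geq1$. Fix $\chi\in\hat Z_i$. By Lemma~\ref{total}, choose $\tau'$ of type $\bar\chi$ and $(u,u')\in\cP(\tau')$ with $u\neq0$. Let $\tau$ be of type $\chi$ and let $(y,y')\in\cQ(\tau)$. Since $\tau\otimes\tau'$ is a representation of $G/N_i$, (S3) gives
$$y'\otimes u'=(\tau(\gamma)\otimes\tau'(\gamma))(y\otimes u).$$
First take $\cQ=\cP$ and $y\ne0$, as Lemma~\ref{total} allows. This shows that $u\in\D(\tau'(\gamma))$ and $\tau'(\gamma)u=c(\chi)u'$ for a scalar $c(\chi)\neq0$. It follows that every pair of type $\chi$, in every system, satisfies
\begin{equation}\label{c}
y\in\D(\tau(\gamma)),\qquad y'=c(\chi)\tau(\gamma)y.
\end{equation}

Tensoring non-zero pairs in $\cP$ shows that $c:\hat Z_i\to\mathbb C\setminus\{0\}$ is a homomorphism. It is also Haar measurable. Indeed, decompose a pair $(y,y')\in\cP(\lambda_{G/N_{i-1}})$ by \eqref{decomp}. Then $y'_\chi=c(\chi)\lambda_\chi(\gamma)y_\chi$ almost everywhere, so $c$ is measurable on $\{\chi\mid y_\chi\neq0\}$, and countably many such sets cover almost all of $\hat Z_i$. Being a measurable homomorphism, $c$ is continuous. By Pontryagin duality there are $z\in Z_i$ and a continuous homomorphism $\beta:\R\to Z_i$ with
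$$c(\chi)=\chi(z)|c(\chi)|,\qquad |c(\chi)|^{it}=\chi(\beta(t)).$$

As $Z_i$ is central, $(sz,\alpha\beta)$ defines a complex point of $G/N_{i-1}$. Let $\gamma'$ be a lift to $G$. Then $\tau(\gamma')=c(\chi)\tau(\gamma)$ for $\tau$ of type $\chi$, so by \eqref{c} the point $\gamma'$ satisfies \eqref{graph} for all these representations. Every representation of $G/N_{i-1}$ is a direct integral of such representations, and (S2) finishes the induction.
\end{proof}

\begin{thm}\label{nil}
Let $G$ be a second countable locally compact group with a series \eqref{series}, for instance a nilpotent group. Let $\omega$ be any weight inverse and let $\sigma\in\spec A(G,\omega)$. Then
\begin{enumerate}[(i)]
\item $\sigma$ is a weight inverse;
\item $S(\sigma)\sigma=S(\omega)\omega$;
\item $T_\sigma$ is closable, and its closure belongs to $\GC$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $T=\lambda(\gamma)$, with $\gamma$ as in Proposition~\ref{gamma}. Lemma~\ref{P} gives $T_\sigma\subset T$. By \eqref{adjoint}, $[Tf,Tg]=[f,g]$ for $f,g\in\D(T)$. Taking $f,g\in\omega(\h)$ proves (ii).

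We may now use Lemma~\ref{Pdual}. Let $\eta\in\D(T_\sigma^*)$ and $\zeta=T_\sigma^*\eta$. Then $\omega^*\zeta=\sigma^*\eta$, that is, $S(\omega)J\zeta=S(\sigma)J\eta$. Hence $(J\zeta,J\eta)\in\cP'(\lambda)$, and Proposition~\ref{gamma} gives $J\eta=TJ\zeta$. By \eqref{adjoint}, $\zeta=T^*\eta$. Thus $T_\sigma^*=T^*$, so the closure of $T_\sigma$ is $T$. This proves (iii).

Finally, $T$ is injective with dense range and has $\omega(\h)$ as a core. So $\sigma=T\omega$ is injective with dense range, which proves (i).
\end{proof}

\begin{cor}
For $G$ as in Theorem~\ref{nil} and any weight inverse $\omega$, the map $T\mapsto T\omega$ is a bijection from $\{T\in\GC\mid\omega(\h)\subset\D(T)\}$ onto $\spec A(G,\omega)$.
\end{cor}

\begin{proof}
For such $T$, the closed graph theorem gives $0\neq T\omega\in VN(G)$, and
$$\Gamma(T\omega)\Omega=\Gamma(T)(\omega\otimes\omega)=T\omega\otimes T\omega.$$
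The map is onto by Theorem~\ref{nil}. If $T_1\subset T_2$ both lie in $\GC$, then taking adjoints and using \eqref{adjoint} gives $T_2\subset T_1$. So $\sigma=T\omega$ forces $T$ to be the closure of $T_\sigma$, and the map is injective.
\end{proof}

\section{\textsc{Characters Outside the Complexification}}

\subsection{\textsc{A Class of Semidirect Products}}

Let $V$ be a finite-dimensional Euclidean space, and let $D$ be a linear operator on $V$ such that
\begin{equation}\label{D}
D\text{ is invertible}\qquad\text{and}\qquad\sup_{a\in\R}\|e^{aD}\|=\infty.
\end{equation}
Let $L=V\rtimes_D\R$, where $a\in\R$ acts by $e^{aD}$. The $ax+b$ group is the case $V=\R$, $D=1$. Until the last paragraph of the proof of Theorem~\ref{counter}, $\h$, $\lambda$, $W$ and $\Gamma$ refer to $L$.

Write elements of $L$ as products $y\cdot x$ with $y\in\R$ and $x\in V$, and take the Fourier transform in $x$. This identifies $\h$ with $L^2(\R\times V,dy\,d\xi)$. The subgroup $\R$ acts by $(U(a)f)(y,\xi)=f(y-a,\xi)$, and $x\in V$ acts as multiplication by $e^{-i\langle x,k\rangle}$, where
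$$k=k(y,\xi)=e^{-yD^*}\xi.$$
Write $U(a)=e^{iaP}$, and define two positive injective contractions in $VN(L)$ by
$$b=(1+P^2)^{-1/2},\qquad v=(1+|k|)^{-1/4}.$$
With subscripts indicating the tensor factor,
$$\Gamma(b)=(1+(P_1+P_2)^2)^{-1/2},\qquad\Gamma(v)=(1+|k_1+k_2|)^{-1/4}.$$

Put $E=b(\h)$ and $\|f\|_b=\|b^{-1}f\|$. On the range of $\Gamma(b)$ put $\|Z\|_b=\|\Gamma(b)^{-1}Z\|$. The operator $\Gamma(b)^{-1}(b\otimes b)$ is positive and injective, with norm at most $\sqrt2$. Hence
\begin{equation}\label{b}
\|Z\|_b\le\sqrt2\,\|(b^{-1}\otimes b^{-1})Z\|,\qquad Z\in E\odot E,
\end{equation}
and $E\odot E$ is $\|\cdot\|_b$-dense in the range of $\Gamma(b)$. So is $W^*(\h\odot E)$. Note that $U(a)$ commutes with $b$, and $U(a)\otimes U(a')$ commutes with $\Gamma(b)$.

\begin{lem}\label{v}
\begin{enumerate}[(i)]
\item There is a constant $C_0$ such that, for $Z\in E\odot E$,
$$\|\Gamma(v)Z\|\le C_0\min\{\|(v\otimes b^{-1})Z\|,\ \|(b^{-1}\otimes v)Z\|\}.$$
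\item There is a sequence $(t_n)$ in $\R$ such that $vU(t_n)\to0$ strongly.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Fix $k,\xi\in V$, and put $h(y)=e^{-yD^*}\xi$ and
$$g(y)=\Big(\frac{1+|k|}{1+|k+h(y)|}\Big)^{1/2}\le\max\Big\{1,\frac{|k|}{|k+h(y)|}\Big\}^{1/2}.$$
Choose $\delta>0$ with $\|e^{-yD^*}-1\|\le1/2$ for $|y|\le\delta$. Let $I$ be a closed interval of length $\delta$, and let $y_0$ minimise $|k+h|$ on $I$. If $|k+h(y_0)|\ge|k|/2$, then $g\le\sqrt2$ on $I$. Otherwise $|h(y_0)|\ge|k|/2$. Since $h'(y)=e^{-(y-y_0)D^*}h'(y_0)$, we then have, for $y\in I$,
$$2|k+h(y)|\ge|h(y)-h(y_0)|\ge\tfrac12|y-y_0|\,|D^*h(y_0)|\ge\frac{|y-y_0|\,|k|}{4\|D^{-1}\|}.$$
In both cases $\int_Ig$ is bounded by a constant depending only on $D$. Summing the one-dimensional Sobolev inequality over a partition of $\R$ into such intervals gives
$$\int_\R g|f|^2\le C_0^2\int_\R(|f|^2+|f'|^2).$$
Apply this with $k=k_1$ and $\xi=\xi_2$ to $Z$ as a function of $y_2$, divide by $(1+|k_1|)^{1/2}$, and integrate over the other variables. This gives the first bound, and the second follows by symmetry.

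(ii) Choose $t_n$ so that $\|e^{-t_nD^*}\|\to\infty$ and $e^{-t_nD^*}/\|e^{-t_nD^*}\|$ converges, say to $M\neq0$. The operator $U(t_n)^*vU(t_n)$ is multiplication by $(1+|e^{-t_nD^*}k|)^{-1/4}$. This tends to zero whenever $k\notin\ker M$, hence almost everywhere.
\end{proof}

\subsection{\textsc{A Graded Family of Operators}}

Let $\Sigma=\{n^{1/l}\mid n\ge2,\ l\geq1\}\subset(1,\infty)$, enumerated as $\nu_1,\nu_2,\dots$. This is a semigroup under multiplication in which every element is a square. Put
$$\eps_j=(j+1)^{-j!},\qquad r_j(\nu)=\sum_{i>j}\nu^{-i!}\qquad(j\geq1).$$
Then $\eps_{j+1}\le\eps_j/2$. For each $\nu\in\Sigma$ we have $r_j(\nu)=O(\nu^{-(j+1)!})$, and
\begin{equation}\label{rates}
\nu^{j!}\eps_j\to0,\qquad\sum_jr_j(\nu)/\eps_j<\infty.
\end{equation}

\begin{prop}\label{graded}
There are translations $U_j=U(a_j)$, positive injective contractions $\omega_\nu\in VN(L)$, and a bounded family of operators $\Omega_{\mu,\nu}\in VN(L\times L)$ with dense ranges, such that for all $\mu,\nu\in\Sigma$ and $j\geq1$
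\begin{equation}\label{gradedeq}
\omega_\mu\otimes\omega_\nu=\Gamma(\omega_{\mu\nu})\Omega_{\mu,\nu},\qquad\|v(U_j-\nu^{-j!})\omega_\nu\|\le\eps_j.
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: a product estimate.} For any choice of the $a_j$, define
\begin{align*}
q_\nu(f)&=\|f\|_b^2+\sum_j\eps_j^{-2}\|v(U_j-\nu^{-j!})f\|^2,\\
\tilde q_\nu(Z)&=\|Z\|_b^2+\sum_j\eps_j^{-2}\|\Gamma(v)(U_j\otimes U_j-\nu^{-j!})Z\|^2.
\end{align*}
These are closed quadratic forms on the sets where they are finite, and we regard these domains as Hilbert spaces. Fix an orthonormal basis $(e_i)$ of $\h$. If $WZ=\sum_ie_i\otimes f_i$, then $\tilde q_\nu(Z)=\sum_iq_\nu(f_i)$.

We have the Leibniz rule
\begin{equation}\label{leibniz}
U_j\otimes U_j-(\mu\nu)^{-j!}=(U_j-\mu^{-j!})\otimes U_j+\mu^{-j!}\,1\otimes(U_j-\nu^{-j!}).
\end{equation}
For $Z\in\D(q_\mu)\odot\D(q_\nu)$, Lemma~\ref{v}(i) therefore bounds the norm of $\Gamma(v)(U_j\otimes U_j-(\mu\nu)^{-j!})Z$ by
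$$C_0\|(v(U_j-\mu^{-j!})\otimes b^{-1})Z\|+C_0\|(b^{-1}\otimes v(U_j-\nu^{-j!}))Z\|.$$
Square, multiply by $\eps_j^{-2}$, sum over $j$ and use \eqref{b}. This gives
\begin{equation}\label{product}
\tilde q_{\mu\nu}(Z)\le C_1^2\,(q_\mu\otimes q_\nu)(Z),\qquad C_1^2=2+2C_0^2,
\end{equation}
where $q_\mu\otimes q_\nu$ is the squared norm of the Hilbert tensor product of the two form domains.

\smallskip
\emph{Step 2: choice of the translations.} Fix a sequence $(x_j)$ in $E$ which is dense in $\h$. We choose the $a_j$ together with finite-dimensional subspaces $\{0\}=F_0\subset F_1\subset\dots\subset E$. Given $F_{j-1}$, use Lemma~\ref{v}(ii) to choose $a_j$ with
\begin{equation}\label{small}
\|vU_j|_{F_{j-1}}\|\,\big(1+\|b^{-1}|_{F_{j-1}}\|\big)\le2^{-j}\eps_j.
\end{equation}
Put $R_j(\nu)=(1-\nu^{-j!}U_j^*)^{-1}$, so that
\begin{equation}\label{R}
(U_j-\nu^{-j!})R_j(\nu)=U_j.
\end{equation}
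Let $F_j'$ be the span of $F_{j-1}$, $x_j$ and the spaces $R_j(\nu_i)F_{j-1}$ with $i\le j$. The vectors $x\otimes y$ and $W^*(e_i\otimes x)$, with $x,y$ in the unit ball of $F_j'$ and $i\le j$, form a $\|\cdot\|_b$-compact set. By the density statements following \eqref{b}, we can choose $F_j\supset F_j'$ so that each of these vectors is at $\|\cdot\|_b$-distance less than $\eps_j$ from both $F_j\odot F_j$ and $W^*(\h\odot F_j)$.

The products $\Pi_n(\nu)=\prod_{j>n}R_j(\nu)$ converge in norm and commute with $b$, and $\|\Pi_n(\nu)^{\pm1}-1\|=O(r_n(\nu))$. For $\nu=\nu_i$ put
$$\cC_\nu=\bigcup_{n\ge i}\Pi_n(\nu)F_n.$$
The union is increasing, since $\Pi_n(\nu)F_n\subset\Pi_{n+1}(\nu)F'_{n+1}$. It is dense in $\h$, since $\Pi_n(\nu)x_j\to x_j$. For $f\in\cC_\nu$ and large $n$, the vector $f_n=\Pi_n(\nu)^{-1}f$ satisfies, by \eqref{rates},
\begin{equation}\label{fn}
f_n\in F_n',\qquad\|f-f_n\|_b=O(\eps_n).
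\end{equation}

\smallskip
\emph{Step 3: a tail estimate.} Fix $\mu,\nu$, and put $\kappa=\mu\nu$ and $r_j=r_j(\min\{\mu,\nu\})$. Let $n$ be so large that $\mu,\nu,\kappa\in\{\nu_1,\dots,\nu_n\}$. Constants $C$ below depend on $\mu$ and $\nu$, but not on $n$, $j$ or $Z$. Consider two cases:
\begin{enumerate}
\item[(a)] $Z\in F_n\odot F_n$ and $\hat Z=(\Pi_n(\mu)\otimes\Pi_n(\nu))Z\in\cC_\mu\odot\cC_\nu$;
\item[(b)] $Z\in W^*(\h\odot F_n)$ and $\hat Z=\Gamma(\Pi_n(\kappa))Z\in W^*(\h\odot\cC_\kappa)$.
\end{enumerate}
We claim that in both cases
\begin{equation}\label{tail}
\|\Gamma(v)(U_j\otimes U_j-\kappa^{-j!})\hat Z\|\le C(2^{-j}\eps_j+r_j)\|Z\|,\qquad j>n.
\end{equation}
Deleting the factors $R_i$ with $i>j$ changes $\hat Z$ by at most $Cr_j\|Z\|$. The factors with $n<i<j$ carry $Z$ to a vector $Z'$ with $\|Z'\|\le C\|Z\|$, which lies in $F_{j-1}\odot F_{j-1}$ in case (a) and in $W^*(\h\odot F_{j-1})$ in case (b). By \eqref{leibniz} and \eqref{R}, the vector that remains to be estimated is
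$$\Gamma(v)\big(U_j\otimes U_jR_j(\nu)+\mu^{-j!}R_j(\mu)\otimes U_j\big)Z'$$
in case (a), and $\Gamma(vU_j)Z'$ in case (b). By Lemma~\ref{v}(i) and \eqref{small}, each has norm at most $C2^{-j}\eps_j\|Z\|$. This proves \eqref{tail}.

By \eqref{rates}, the terms with $j>n$ thus contribute at most $C\|Z\|^2$ to $\tilde q_\kappa(\hat Z)$. In particular, case (b) shows that $\cC_\kappa\subset\D(q_\kappa)$. This holds for every $\kappa\in\Sigma$, as every $\kappa$ is a product.

\smallskip
\emph{Step 4: the spaces $\cC_\mu\odot\cC_\nu$ and $W^*(\h\odot\cC_\kappa)$ have the same closure in $\D(\tilde q_\kappa)$.} Let $Y=f\otimes g$ or $Y=W^*(e_i\otimes h)$, where $f\in\cC_\mu$, $g\in\cC_\nu$ and $h\in\cC_\kappa$. By Steps 1 and 3, $\tilde q_\kappa(Y)<\infty$. It suffices to show that $Y$ lies in both closures.

Choose either case (a) or case (b). By \eqref{fn}, \eqref{b} and the choice of $F_n$, there are vectors $Z_n$ as in that case with $\|Y-Z_n\|_b=O(\eps_n)$. The operator taking $Z_n$ to $\hat Z_n$ commutes with $\Gamma(b)$ and is within $O(\eps_n)$ of the identity. So $\|Y-\hat Z_n\|_b=O(\eps_n)$ as well. Since $\sum_{j\le n}\eps_j^{-2}\le2\eps_n^{-2}$, the terms of $\tilde q_\kappa(\hat Z_n)$ with $j\le n$ have sum at most $2\tilde q_\kappa(Y)+O(1)$. The sum of the terms with $j>n$ is bounded by Step 3. Thus $(\hat Z_n)$ is bounded in $\D(\tilde q_\kappa)$ and tends to $Y$ in $\h\otimes\h$. It therefore tends to $Y$ weakly in $\D(\tilde q_\kappa)$, which proves the assertion.

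\smallskip
\emph{Step 5: the operators.} The right regular representation $\varrho$ preserves $q_\nu$. Let $E_\nu$ be the closed span of $\varrho(L)\cC_\nu$ in $\D(q_\nu)$. The restriction of $q_\nu$ to $E_\nu$ is a closed, densely defined, $\varrho$-invariant form which dominates $\|\cdot\|^2$. Hence there is a positive injective contraction $\omega_\nu\in VN(L)$ with
$$\omega_\nu(\h)=E_\nu,\qquad q_\nu(\omega_\nu f)=\|f\|^2.$$
This gives the inequality in \eqref{gradedeq}.

The operator $\Gamma(\omega_\kappa)$ is an isometry from $\h\otimes\h$ onto the closure $\mathcal X$ of $W^*(\h\odot E_\kappa)$ in $\D(\tilde q_\kappa)$. Let $\mathcal Y$ be the closure of $E_\mu\odot E_\nu$ in $\D(\tilde q_\kappa)$. Being the range of $\Gamma(\omega_\kappa)$, the space $\mathcal X$ is invariant under all $\varrho(s)\otimes\varrho(t)$. So Step 4 and \eqref{product} give $\mathcal Y\subset\mathcal X$. The space $\mathcal Y$ is invariant under
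$$\varrho(s)\otimes\varrho(s)=W^*(\lambda(s)\varrho(s)\otimes\varrho(s))W,$$
so Step 4 also gives $\mathcal X\subset\mathcal Y$. Consequently $\Omega_{\mu,\nu}=\Gamma(\omega_\kappa)^{-1}(\omega_\mu\otimes\omega_\nu)$ is everywhere defined, has norm at most $C_1$ by \eqref{product}, and has dense range. It commutes with all $\varrho(s)\otimes\varrho(t)$, so it lies in $VN(L\times L)$.
\end{proof}

The next lemma will make the sum of the spaces $E_\nu$ direct. We write $*$ for convolution on $\Sigma$.

\begin{lem}\label{m}
There is a function $m:\Sigma\to(0,\infty)$ with $\sum_\nu m(\nu)\le1$ and $m*m\le10m$ which has the following property. If scalars $c_\nu$ satisfy
$$\sum_\nu\frac{|c_\nu|^2}{m(\nu)}\le1\qquad\text{and}\qquad\Big|\sum_\nu c_\nu\nu^{-j!}\Big|\le\eps_j\quad\text{for all }j,$$
then all $c_\nu$ vanish.
\end{lem}

\begin{proof}
Let $\Sigma_d$ be the semigroup generated by $\nu_1,\dots,\nu_d$. It meets each bounded interval in a finite set. Suppose that $c\in\ell^1(\Sigma_d)$ satisfies
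\begin{equation}\label{dirichlet}
\Big|\sum_{\nu\in\Sigma_d}c_\nu\nu^{-j!}\Big|\le2\eps_j
\end{equation}
for all $j$. Then $c=0$. Otherwise, let $\mu$ be the least point of its support; multiplying \eqref{dirichlet} by $\mu^{j!}$ and letting $j\to\infty$ gives $c_\mu=0$, by \eqref{rates}.

The unit ball of $\ell^1(\Sigma_d)=c_0(\Sigma_d)^*$ is weak$^*$ compact, and each condition \eqref{dirichlet} is weak$^*$ closed. Hence there is $n_d$ such that every $c$ in this ball which satisfies \eqref{dirichlet} for $j\le n_d$ has $|c_{\nu_i}|<1/d$ for all $i\le d$.

Choose a strictly positive probability $m_0$ on $\Sigma$ with $\sum_{i>d}m_0(\nu_i)\le\eps_{n_d}^2$ for all $d$, and put
$$m=\tfrac12\sum_{l\ge1}l^{-3}m_0^{*l}.$$
Then $\sum m\le1$, and $m*m\le10m$ because $\sum_{0<i<l}i^{-3}(l-i)^{-3}\le20\,l^{-3}$. The measure $m_0^{*l}$ gives mass at most $l\eps_{n_d}^2$ to $\Sigma\setminus\Sigma_d$, so $m$ gives it mass at most $\eps_{n_d}^2$.

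Let $c$ be as in the statement. The Cauchy-Schwarz inequality gives $\|c\|_1\le1$ and $\sum_{\nu\notin\Sigma_d}|c_\nu|\le\eps_{n_d}$. So the restriction of $c$ to $\Sigma_d$ satisfies \eqref{dirichlet} for $j\le n_d$. Thus $|c_{\nu_i}|<1/d$ for all $d\ge i$, and $c=0$.
\end{proof}

\subsection{\textsc{The Counterexample}}

\begin{thm}\label{counter}
Let $G$ be a locally compact group with a closed subgroup isomorphic to $V\rtimes_D\R$, where $D$ satisfies \eqref{D}. Then there are a positive weight inverse $\omega\in VN(G)$ with $\ker\Omega^*=\{0\}$ and a subset $\mathcal K$ of $\spec A(G,\omega)$, homeomorphic to $[0,1]^{\mathbb N}$, such that for every $\sigma\in\mathcal K$
\begin{enumerate}[(i)]
\item $\ker\sigma\neq\{0\}$, so $\sigma$ is not a weight inverse;
\item $S(\sigma)\sigma\neq S(\omega)\omega$;
\item the ranges of $\sigma^*$ and $\omega^*$ intersect trivially, and the graph of $T_\sigma$ is dense in $L^2(G)\oplus L^2(G)$.
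\end{enumerate}
In particular, $\mathcal K$ is disjoint from $\GC\,\omega$.
\end{thm}

\begin{proof}
First let $G=L$. For a multiplicative function $\chi:\Sigma\to[0,1]$, define the contraction
$$w_\chi:\ell^2(\Sigma,\h)\to\h,\qquad w_\chi(f_\nu)_\nu=\sum_\nu\chi(\nu)m(\nu)^{1/2}\omega_\nu f_\nu.$$
It is a row with entries in $VN(L)$. We apply $\Gamma$ to such rows entrywise, and write $w$ for $w_\chi$ when $\chi=1$.

Clearly $w$ has dense range. To see that it is injective, suppose that $w(f_\nu)_\nu=0$ and $\sum\|f_\nu\|^2\le1$. For a unit vector $g\in\h$ put $c_\nu=m(\nu)^{1/2}\langle v\omega_\nu f_\nu,g\rangle$. Since $vU_jw(f_\nu)_\nu=0$, \eqref{gradedeq} gives
$$\Big|\sum_\nu c_\nu\nu^{-j!}\Big|=\Big|\sum_\nu m(\nu)^{1/2}\langle v(U_j-\nu^{-j!})\omega_\nu f_\nu,g\rangle\Big|\le\eps_j.$$
By Lemma~\ref{m} all $c_\nu$ vanish. As $g$ is arbitrary and $v\omega_\nu$ is injective, all $f_\nu$ vanish. The polar decomposition of $w$ is therefore $w=\omega\Theta$, where $\omega=(ww^*)^{1/2}\in VN(L)$ is injective and $\Theta$ is a unitary row over $VN(L)$.

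Define $\Phi:\ell^2(\Sigma\times\Sigma,\h\otimes\h)\to\ell^2(\Sigma,\h\otimes\h)$ by
$$(\Phi Z)_\kappa=\sum_{\mu\nu=\kappa}\Big(\frac{m(\mu)m(\nu)}{m(\kappa)}\Big)^{1/2}\Omega_{\mu,\nu}Z_{\mu,\nu}.$$
It is bounded, by the Cauchy-Schwarz inequality and $m*m\le10m$. It has dense range, because every $\kappa$ is a product and every $\Omega_{\mu,\nu}$ has dense range. By \eqref{gradedeq} and the multiplicativity of $\chi$, we have $w_\chi\otimes w_\chi=\Gamma(w_\chi)\Phi$. Put
$$\sigma_\chi=w_\chi\Theta^*\in VN(L),\qquad\Omega=\Gamma(\Theta)\Phi(\Theta\otimes\Theta)^*\in VN(L\times L).$$
Since $\Gamma(\Theta)$ is unitary, $\Omega$ has dense range and
$$\sigma_\chi\otimes\sigma_\chi=\Gamma(\sigma_\chi)\Omega,\qquad\sigma_1=\omega.$$
These equations persist when $\omega$, $\Omega$ and all $\sigma_\chi$ are divided by $\|\Omega\|$. After this rescaling, $\omega$ is a weight inverse with $\ker\Omega^*=\{0\}$, and $\sigma_\chi\in\spec A(L,\omega)$ whenever $\chi\neq0$.

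Each $\nu\in\Sigma$ is uniquely a finite product $\prod p^{\alpha_p}$ over distinct primes, with positive rational exponents. Numbers $t_p\in[0,1]$ thus define a multiplicative function $\chi(\nu)=\prod t_p^{\alpha_p}$. Let $\mathcal K$ consist of the $\sigma_\chi$ with $t_2=0$ and $t_3=1$. The map $(t_p)_{p\ge5}\mapsto\sigma_\chi$ is injective. It is norm continuous, because
$$\|w_\chi-w_{\chi'}\|^2\le\sum_\nu m(\nu)|\chi(\nu)-\chi'(\nu)|^2.$$
By compactness it is a homeomorphism onto $\mathcal K$ for the weak$^*$ topology.

Let $\sigma=\sigma_\chi\in\mathcal K$. Since $\chi(2)=0$, the row $w_\chi$ is not injective. This proves (i), and (ii) follows because $S(\omega)\omega$ is injective. If $\sigma^*\eta=\omega^*\zeta$, then $w_\chi^*\eta=w^*\zeta$, so $\chi(\nu)\eta=\zeta$ for all $\nu$. Taking $\nu=2$ and $\nu=3$ gives $\zeta=\eta=0$. Thus the row $(\omega^*,\sigma^*)$ is injective, which proves (iii).

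For general $G$, the map $\lambda_L(s)\mapsto\lambda_G(s)$ extends to a normal injective $*$-homomorphism $VN(L)\to VN(G)$ which intertwines the comultiplications \cite{He}. This map, its tensor square and its matrix amplifications preserve kernel projections. The images of $\omega$, $\Omega$ and $\mathcal K$ therefore have all the stated properties.
\end{proof}

Say that $G$ has the \emph{complexification property} if \eqref{incl} holds for every weight inverse. Recall that a connected Lie group has polynomial growth if all eigenvalues of all operators $\ad X$ lie in $i\R$, and exponential growth otherwise \cite{Gu,Je}.

\begin{cor}\label{lie}
Let $G$ be a connected Lie group with Lie algebra $\mathfrak g$.
\begin{enumerate}[(i)]
\item If $G$ has exponential growth, then Theorem~\ref{counter} applies to $G$.
\item If $G$ is exponential solvable, it has the complexification property if and only if it is nilpotent.
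\item If $\mathfrak g$ is reductive, $G$ has the complexification property if and only if it is compact modulo its centre.
\end{enumerate}
\end{cor}

\begin{proof}
(i) Choose $X\in\mathfrak g$ such that $\ad X$ has an eigenvalue with positive real part. Let $z$ be an eigenvalue with maximal real part, and let $Y\in\mathfrak g_{\mathbb C}$ be an eigenvector, chosen real if $z$ is real. Since $z+\bar z$ is not an eigenvalue, $[Y,\bar Y]=0$. So the real and imaginary parts of $Y$ span an abelian subalgebra $V$, and $D=\ad X|_V$ satisfies \eqref{D} and has positive trace.

The map $\varphi(x,a)=\exp(x)\exp(aX)$ is a continuous homomorphism $V\rtimes_D\R\to G$, and
$$\det\big(\Ad\varphi(x,a)|_V\big)=e^{a\operatorname{tr}D},\qquad\Ad\varphi(x,a)X=X-Dx.$$
Hence $\varphi$ is injective and proper, so it is an isomorphism onto a closed subgroup.

(ii), (iii) The ``if'' parts follow from Theorem~\ref{nil}. If $\mathfrak g$ is exponential solvable and not nilpotent, some $\ad X$ has a non-zero eigenvalue, and this eigenvalue is not in $i\R$. If $\mathfrak g$ is reductive and $\Ad G$ is not compact, a Cartan decomposition of $[\mathfrak g,\mathfrak g]$ provides an $X$ for which $\ad X$ has a non-zero real eigenvalue. In both cases (i) applies.
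\end{proof}

\section{\textsc{Further Remarks and Open Questions}}

By Theorem~\ref{counter}, the first hypothesis in \eqref{hyp} cannot be omitted from Theorem~\ref{GT}, even if the second is kept. The next example shows the same with the roles reversed. The nesting of domains that it uses is familiar from half-sided modular inclusions \cite{Wi}.

\begin{example}\label{ex}
Let $G$ be the $ax+b$ group, in the model of Section 4.1. Let $u$ be multiplication by $\exp(-i\xi e^{-y})$, so that $u\in\lambda(G)$. Let $A\in\GC$ be the positive operator with $A^{it}=U(\pi t)$. By the Paley-Wiener theorem, $\D(A)$ is the Hardy space of the strip $0<\operatorname{Im}y<\pi$, and $(Af)(y,\xi)=f(y+i\pi,\xi)$. The operator $A'=uAu=u^2(u^*Au)$ also lies in $\GC$, and $A'\neq A$ by uniqueness of the polar decomposition.

For $\xi>0$, the function $\exp(-i\xi e^{-y})$ is bounded on the strip, with boundary values $\exp(i\xi e^{-y})$ on the upper edge. Hence $A\subset A'$ on the reducing subspace $\xi>0$. The same argument with $u^*$ gives $A'\subset A$ on $\xi<0$. So the intersection of the graphs of $A$ and $A'$ is the graph of a closed densely defined operator $T$ affiliated with $VN(G)$. The graph of $\Gamma(T)$ is the intersection of the graphs of $A\otimes A$ and $A'\otimes A'$, so $T\otimes T\subset\Gamma(T)$.

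Put $\omega=(1+T^*T)^{-1/2}$ and $\sigma=T\omega$, so that $\omega^2+\sigma^*\sigma=1$. For $Z\in\h\otimes\h$ we have $\Gamma(T)(\omega\otimes\omega)Z=(\sigma\otimes\sigma)Z$, and therefore
$$\|\Gamma(\omega)^{-1}(\omega\otimes\omega)Z\|^2=\|(\omega\otimes\omega)Z\|^2+\|(\sigma\otimes\sigma)Z\|^2\le\|Z\|^2.$$
Thus $\omega$ is a weight inverse, $\sigma\in\spec A(G,\omega)$ and $T_\sigma=T$. The first hypothesis in \eqref{hyp} holds, because $\sigma^*\supset\omega^*T^*$. However, $T$ has two different extensions in $\GC$, whereas by \eqref{adjoint} no element of $\GC$ has a proper extension in $\GC$. So $T\notin\GC$, and Theorem~\ref{GT} implies that $\ker\Omega^*\neq\{0\}$.
\end{example}

Consequently, each of the four statements listed after Question 5.1 of \cite{GT} fails for some weight on the $ax+b$ group.

We have not determined all connected Lie groups with the complexification property. Polynomial growth is necessary, but it is not sufficient: Theorem~\ref{counter} applies to $\mathbb C^2\rtimes_D\R$ with $D=\left(\begin{smallmatrix}i&1\\0&i\end{smallmatrix}\right)$, and this group has polynomial growth.

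\begin{question}
Which connected Lie groups of polynomial growth have the complexification property?
\end{question}

In Example~\ref{ex} we still have $\sigma=A\omega$ with $A\in\GC$. This leaves open a weaker version of Theorem~\ref{GT} with a single hypothesis.

\begin{question}
Does $\sigma^*(\h)\cap\omega^*(\h)\neq\{0\}$ imply that $T_\sigma$ has an extension in $\GC$?
\end{question}

Finally, \cite{ORS,AGST} use a narrower definition of weight inverse, in which $\omega$ is a multiplier of $C_r^*(G)$ and both $\omega C_r^*(G)$ and $C_r^*(G)\omega$ are dense. Theorem~\ref{nil} covers these weights, but we do not claim that the weight in Theorem~\ref{counter} is of this kind.

\end{document}
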